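# Resilience on Arbitrary Simplicial Complexes: A One-Dimensional Reduction with a Sharp Error Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a one-dimensional reduction of cooperative dynamics with pairwise and triangular interactions whose error is bounded independently of the network. The reduced equation has the form proposed by Tiwari, Hens and Kundu, but its coefficients come from a variational principle instead of degree moments. Each of its steady states lifts to an exact steady state of the network. For SIS spreading on any weighted simplicial complex, it recovers the whole endemic branch, node by node, up to a factor $c_*=1.0918\ldots$ in the recovery rate. A nonlinear Rayleigh quotient gives the extinction threshold within the same factor. This factor is sharp, and no prediction that is insensitive to removing a vanishing fraction of the nodes can improve on it. By contrast, every prediction based on degrees alone has an error that grows polynomially with network size. We also obtain network-independent bounds for the double-well system and for gene regulation with product-form activation. All results are analytical.

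**Keywords:** Higher-order interactions, Simplicial complexes, Network resilience, Variational reduction, Maxwell point, Critical transitions.

## 1 Introduction

A networked system loses resilience when the steady state that supports its function disappears [1]. Locating this tipping point requires solving one nonlinear equation per node, which reveals little about the role of structure. Dimension reduction offers a scalar equation instead. Gao, Barzel and Barabási built one from degree-weighted averages [2], and spectral versions followed [3]. The accuracy of such closures depends on the network and the dynamics [4].

Group interactions make the problem harder, because they produce bistability and abrupt transitions even in simple contagion models [5,6]. Tiwari, Hens and Kundu [7] treated edges and triangles together with the node weight $k_i+k_i^\Delta$, the sum of the pairwise and triangular degrees. They obtained a scalar equation with two coefficients, $\beta_G$ and $\beta_H$. Their closure assumes that node states are concentrated, and they report that it deteriorates on heterogeneous networks. Qin *et al.* [8] have since proposed a two-variable spectral reduction, and Bhaskaran *et al.* [9] use spectral submanifolds. We know of no bound on the tipping-point error of these methods that is uniform over complexes.

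The available rigorous estimates leave wide gaps. For pairwise cooperative systems, Wu *et al.* [10] place the effective connectivity at collapse between the core number and the spectral radius. These differ by a factor $\sqrt{N-1}$ on a star. For simplicial SIS dynamics, Cisneros-Velarde and Bullo [11] give sufficient conditions for extinction and for bistability, and the gap between them can be of order $N$. An exact max–min formula for folds is known [12], but it retains one constraint per node.

Here we construct a reduction that needs no homogeneity assumption. It rests on comparing the upper steady state with the minimizer of an energy. For SIS dynamics with infection rates $\lambda$ and $\gamma$, it shows that the critical recovery rate $\mu_c$ of **every** complex satisfies

$$
\mu_M\le\mu_c\le c_*\mu_M,\qquad
\mu_M=\sup_{y\in[0,1)^N\setminus\{0\}}
\frac{\lambda\sum_{i<j}A_{ij}y_iy_j+\gamma\sum_{i<j<l}A_{ijl}y_iy_jy_l}{\sum_i[-y_i-\ln(1-y_i)]},
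\tag{1}
$$

where

$$
c_*=\frac34\min_{0<y<1}\frac{-y-\ln(1-y)}{y^3}=1.0918\ldots
\tag{2}
$$

Thus $\sqrt{c_*}\,\mu_M$ is always within $4.5\%$ of the true threshold. Without triangles, $\mu_M$ is the classical threshold $\lambda\rho(A)$, where $\rho$ denotes the spectral radius.

Two ideas come from other fields. Theorem 1 is a continuous relative of the factor-two comparison between core and density decompositions of graphs [13]. The Maxwell, or potential, threshold and the shift argument of Section 4.2 come from spatially coupled codes [14]. To our knowledge, the sharp comparison on arbitrary complexes (Theorems 2 and 3) is new.

We apply the reduction to the three systems studied in [7]. The SIS and double-well models are covered as they stand. For gene regulation the uniform bound requires product-form activation, and the triangular term used in [7] receives a weaker bound.

## 2 Model

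We consider $N$ nodes obeying

$$
\dot x_i=\mu F(x_i)+D\sum_jA_{ij}G(x_i,x_j)+D_\Delta\sum_{j<l}A_{ijl}H(x_i,x_j,x_l).
\tag{3}
$$

The weights are nonnegative and symmetric, and they vanish when two indices coincide. The factor $1/2$ in the examples of [7] is absorbed into $D_\Delta$. The control parameter is $\mu>0$. For steady states, multiplying $\mu$ by a factor is the same as dividing both couplings by it.

We assume interactions of product form,

$$
G=a(x_i)g(x_j),\qquad H=a(x_i)g(x_j)g(x_l),
$$

with $a>0$ and $g\ge0$ strictly increasing. Put $y_i=g(x_i)$ and $\varphi(y_i)=-F(x_i)/a(x_i)$, and define

$$
E(y)=\sum_{i<j}A_{ij}y_iy_j,\qquad T(y)=\sum_{i<j<l}A_{ijl}y_iy_jy_l,\qquad P=DE+D_\Delta T.
$$

We also write $P=\sum_e\pi_ey_e$, where $e$ runs over edges and triangles, $\pi_e\ge0$ and $y_e=\prod_{i\in e}y_i$. Equation (3) becomes

$$
\dot x_i=a(x_i)\,[\partial_iP(y)-\mu\varphi(y_i)].
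$$

We assume that $\varphi$ is a continuous increasing bijection from an interval $[\ell,r)\subseteq[0,\infty)$ onto $[0,\infty)$, and that $\varphi(y)/y^2\to\infty$ as $y\to r$. A vector is a *subsolution* if $\mu\varphi(y_i)\le\partial_iP(y)$ for all $i$. Vector inequalities, maxima $\vee$ and minima $\wedge$ are taken node by node.

### 2.1 Energy and Ground State

Define

$$
\Phi(y)=\int_\ell^y\varphi(t)\,dt,\qquad M(y)=y\varphi(y),\qquad V_\mu(y)=\mu\sum_i\Phi(y_i)-P(y).
$$

The lattice argument in the following lemma is standard [15].

**Lemma 1.** *There is a largest steady state $y^+(\mu)$, and it lies above every subsolution. The energy $V_\mu$ has a largest minimizer $u(\mu)$, and this is a steady state.*

*Proof.* Choose $t_0<r$ such that $\mu\varphi(t)>\max_i\partial_iP(t\mathbf 1)$ for all $t\ge t_0$. Inspecting its largest coordinate shows that every subsolution lies below $t_0\mathbf 1$. The map $y\mapsto\varphi^{-1}(\nabla P(y)/\mu)$ preserves order. Its iterates from $t_0\mathbf 1$ therefore decrease to a steady state and stay above every subsolution.

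By the growth condition, $V_\mu$ attains its minimum on a compact subset of $[\ell,r)^N$. At a minimizer, the steady-state equation holds in each interior coordinate. If $y_i=\ell$, minimality gives $\partial_iP\le0$, so $\partial_iP=0=\mu\varphi(\ell)$.

Finally, $P$ has nonnegative mixed derivatives, so

$$
V_\mu(y\vee z)+V_\mu(y\wedge z)\le V_\mu(y)+V_\mu(z).
$$

The minimizers are thus closed under $\vee$ and $\wedge$, and compactness gives a largest one. ∎

We call $u(\mu)$ the *ground state*. Since the system is cooperative, $y^+(\mu)$ is the state reached from high initial conditions.

### 2.2 Variational Closure

The effective state of a vector $y$ is

$$
\bar y=\Phi^{-1}\Big(\frac1N\sum_i\Phi(y_i)\Big).
$$

For each level $s\in(\ell,r)$, choose a *profile* $U=U(s)$ that maximizes $P$ over the vectors in $[\ell,r]^N$ with effective state $s$. It does not depend on $\mu$. With $s=g(x)$, set

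$$
N_{\rm eff}=\frac{\sum_iM(U_i)}{M(s)},\qquad
\beta_G(x)=\frac{2E(U)}{N_{\rm eff}\,s^2},\qquad
\beta_H(x)=\frac{3T(U)}{N_{\rm eff}\,s^3}.
$$

If some $U_i$ equals $r$, then $N_{\rm eff}=\infty$ and both coefficients are zero. For a uniform profile they are the mean degrees. The reduced equation is

$$
\dot x=\mu F(x)+D\beta_G(x)\,G(x,x)+D_\Delta\beta_H(x)\,H(x,x,x).
\tag{4}
$$

The coefficients may have jumps, and we use Eq. (4) only for its steady states.

**Lemma 2 (Exact closure).** *A level $s\in(\ell,r)$ is a steady state of Eq. (4) if and only if $U(s)$ is a steady state of Eq. (3). If $u(\mu)\ne\ell\mathbf 1$, then $u(\mu)$ is the profile at its own level.*

*Proof.* If some $U_i=r$, neither $s$ nor $U$ is a steady state. Otherwise $U$ has an interior coordinate, and there is a Lagrange multiplier $\Lambda$ with $\partial_iP(U)=\Lambda\varphi(U_i)$ at all interior coordinates.

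The same relation holds where $U_i=\ell$. Indeed, raising $U_i$ by $\delta$ changes the constraint by only $o(\delta)$, which an interior coordinate can absorb. Maximality then forces $\partial_iP(U)=0$.

Multiplying by $U_i$ and summing gives

$$
2DE(U)+3D_\Delta T(U)=\Lambda N_{\rm eff}M(s).
$$

The right side of Eq. (4) is therefore $a(x)\varphi(s)(\Lambda-\mu)$, which proves the first claim.

The profile at the level of $u(\mu)$ has energy at most that of $u(\mu)$, so it is a minimizer and lies below $u(\mu)$. The two vectors have the same level, so they coincide. ∎

### 2.3 Error Bound on Every Complex

Lemma 2 excludes spurious states. It remains to bound what the reduction can miss. Let $\hat s(\mu)$ be the supremum of the steady levels of Eq. (4), with $\hat s=\ell$ if there are none. Let $m=2$ if $D_\Delta=0$, and $m=3$ otherwise.

**Theorem 1.** *Suppose that $\varphi(y)/y^{p-1}$ is nondecreasing for some $p\in[1,m]$, and put $c=m/p$. On every complex and for every $\mu$,*

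$$
y^+(c\mu)\le u(\mu)\le y^+(\mu).
\tag{5}
$$

*Consequently,*

$$
\overline{y^+(c\mu)}\le\hat s(\mu)\le\overline{y^+(\mu)}.
\tag{6}
$$

*Proof.* The right inequality of (5) follows from Lemma 1. For the left one, write $y=y^+(c\mu)$, $u=u(\mu)$ and $z=u\vee y$. Let $S=\{i:y_i>u_i\}$. Put $\theta_i=u_i/y_i$ on $S$ and $\theta_i=1$ elsewhere.

The arithmetic–geometric mean inequality, padded with ones when $|e|<m$, gives

$$
1-\prod_{i\in e}\theta_i\ge\frac1m\sum_{i\in e}(1-\theta_i^m).
$$

Since $\partial_iP(z)\ge\partial_iP(y)=c\mu\varphi(y_i)$, it follows that

$$
P(z)-P(u)\ge\frac1m\sum_{i\in S}y_i\,\partial_iP(z)(1-\theta_i^m)\ge\frac{\mu}{p}\sum_{i\in S}M(y_i)(1-\theta_i^m).
$$

For $i\in S$, the hypothesis on $\varphi$ gives

$$
\Phi(y_i)-\Phi(u_i)\le\frac1pM(y_i)(1-\theta_i^p)\le\frac1pM(y_i)(1-\theta_i^m).
$$

Hence $V_\mu(z)\le V_\mu(u)$. Since $u$ is the largest minimizer, $z\le u$, and so $y\le u$. Equation (6) follows from (5) and Lemma 2. ∎

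Because (5) holds node by node, it brackets every weighted average of the node states, including the one used in [7]. It also covers partial transitions, in which only part of the network tips.

### 2.4 The Sharp Constant

Now let $[\ell,r)=[0,1)$, with $\varphi$ smooth on $(0,1)$. The collapse threshold and the *Maxwell point* are

$$
\mu_c=\sup\{\mu:y^+(\mu)\ne0\},\qquad \mu_M=\sup_{y\ne0}\frac{P(y)}{\sum_i\Phi(y_i)}.
$$

We compare them using the variables

$$
\tau=\ln M(y),\qquad L(\tau)=\ln y,\qquad J(\tau)=\frac{\Phi(y)}{M(y)}.
$$

Since $d\Phi=M\,dL$, we have $J'=L'-J$ and $J(\tau)=\int_0^\infty e^{-t}L'(\tau-t)\,dt$. Both $L'$ and $J$ lie in $(0,1]$.

Assume that $\omega=-L''$ is positive and that $L'$ and $J$ both cross $1/3$. Call the crossing points $\tau_f$ and $\tau_M$. The corresponding states $y_f$ and $y_M$ minimize $\varphi/y^2$ and $3\Phi/y^3$, respectively. Since $J>L'$, we have $\kappa=\tau_M-\tau_f>0$. Put

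$$
\alpha=3\ln\frac{y_M}{y_f},\qquad
c_\varphi=e^{\kappa-\alpha}=\frac{\min 3\Phi(y)/y^3}{\min\varphi(y)/y^2}.
$$

We need one more condition on the node dynamics, which the Appendix verifies for our examples.

**(U)** For some $\tau_0\in[-\infty,\infty]$, the ratio $R(\tau)=\omega(\tau)^{-1}\int_0^\kappa\omega(\tau+t)\,dt$ is greater than $1$ for $\tau<\tau_0$ and less than $1$ for $\tau>\tau_0$.

**Lemma 3.** *Assume (U), and define $Y=Y(y)$ by $M(Y)=e^\kappa M(y)$. Then $\alpha\le1$, and for $0<y<1$,*

$$
\frac{1-\alpha}{3}+\ln\frac Yy\ \ge\ \frac{\Phi(Y)}{M(Y)}.
\tag{7}
$$

*Proof.* Let $Z(\tau)=L(\tau+\kappa)-L(\tau)-J(\tau+\kappa)$. Then $Z(\tau_f)=(\alpha-1)/3$, and (7) says that $Z\ge Z(\tau_f)$. Differentiation gives

$$
Z'(\tau)=J(\tau+\kappa)-L'(\tau),\qquad (e^\tau Z')'=e^\tau\omega(\tau)\,[1-R(\tau)].
$$

The function $e^\tau Z'$ tends to zero as $\tau\to-\infty$. By (U), it first decreases strictly and then increases strictly. It vanishes at $\tau_f$, so it is negative before $\tau_f$ and positive afterwards. Thus $\tau_f$ minimizes $Z$. Letting $y\to1$ in (7) gives $\alpha\le1$. ∎

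**Lemma 4.** *Assume (U), and let $y\ne0$ be a subsolution at $\mu$. Put $v_i=Y(y_i)$, with $Y(0)=0$. Then $v\neq0$ and*

$$
P(v)\ge\frac{\mu}{c_\varphi}\sum_i\Phi(v_i).
$$

*Proof.* Discard the nodes with $y_i=0$ and put $\xi_i=\ln(v_i/y_i)$. Use the tangent bound $e^t\ge e^\alpha(1-\alpha+t)$, together with $|e|\le3$ and $\alpha\le1$:

$$
\begin{aligned}
P(v)=\sum_e\pi_ey_e\exp\Big(\sum_{i\in e}\xi_i\Big)
&\ge e^\alpha\sum_e\pi_ey_e\sum_{i\in e}\Big(\frac{1-\alpha}3+\xi_i\Big)\\
&=e^\alpha\sum_iy_i\,\partial_iP(y)\Big(\frac{1-\alpha}3+\xi_i\Big).
\end{aligned}
$$

By (7), the last bracket is at least $\Phi(v_i)/M(v_i)>0$. The subsolution property gives

$$
y_i\,\partial_iP(y)\ge\mu M(y_i)=\mu e^{-\kappa}M(v_i).
$$

Substituting these two bounds proves the claim. ∎

**Theorem 2.** *Under (U), every complex satisfies $\mu_M\le\mu_c\le c_\varphi\mu_M$. The upper bound is attained when $D=0$ and all triangular degrees are equal.*

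*Proof.* If $\mu<\mu_M$, the energy is negative somewhere, so $u(\mu)\ne0$. This gives the lower bound. Lemma 4, applied to a nonzero steady state, gives the upper bound.

Suppose that $D=0$ and every triangular degree equals $k$. Then $T(y)\le\frac k3\sum_iy_i^3$, with equality for uniform $y$. Hence $\mu_M=D_\Delta k/\min(3\Phi/y^3)$. The uniform vector $y_f\mathbf 1$ is a steady state at $\mu=D_\Delta k/\min(\varphi/y^2)=c_\varphi\mu_M$. ∎

The homogeneous complex is therefore the worst case. No arrangement of hubs, communities or overlapping triangles can move the tipping point further from the Maxwell point. By Lemma 2, the collapse threshold of Eq. (4) lies in $[\mu_M,\mu_c]$.

## 3 Approximation Bounds for Three Models

### 3.1 Gene-Regulatory Model

Take $F=-x$, $a=1$ and $g(x)=x^h/(1+x^h)$ with $h\ge1$, so that $\mu$ is the degradation rate. Then

$$
\varphi(y)=\Big(\frac{y}{1-y}\Big)^{1/h},
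$$

and Theorem 1 applies with $p=1+1/h$.

For $h=2$, the value used in [7], the upper branch is recovered within a factor $4/3$ for pairwise coupling and within a factor $2$ for mixed coupling. The Appendix verifies (U) and shows that

$$
\mu_M\le\mu_c\le1.267\,\mu_M.
$$

This replaces the unbounded gap of [10] by a constant on undirected networks.

The triangular activation in [7] is $g(x_jx_l)$, which is not a product. It satisfies

$$
g(x_j)g(x_l)\le g(x_jx_l)\le g(x_j)+g(x_l).
$$

The first inequality follows by comparing denominators. The second follows by monotonicity if either argument is at most $1$, and otherwise its right side is at least $1$.

Suppose that $D>0$ and $\sum_lA_{ijl}\le\nu A_{ij}$. The input to node $i$ then lies between $\partial_iP$ and $(1+\nu D_\Delta/D)\,\partial_iP$. By monotone iteration, our bounds hold for that model with their constants multiplied by $1+\nu D_\Delta/D$. This factor is not uniform over complexes.

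### 3.2 Double-Well Model

Here $a=1$, $g(x)=x$ and $\varphi(y)=(y-1)(y-2)(y-5)$, as in [7]. Write $q=\varphi/y^2$.

**High branch.** On $[5,\infty)$ we have $q'=1-17/y^2+20/y^3>0$. Theorem 1 applies with $c=1$, so the reduction reproduces this branch exactly on every complex.

**Low branch.** The function $\varphi$ increases on $[1,b]$, where $b=(8-\sqrt{13})/3$. Call a vector *low* if it lies in $[1,b)^N$. Define $\Phi$ and the profiles on $[1,b]$, and assume $P\not\equiv0$. The proof of Lemma 2 shows that a steady level with a low profile lifts to a low steady state. The converse holds up to a factor $9/8$.

**Proposition 1.** *If the network has a low steady state $y$ at $\mu$, then Eq. (4) has a steady state at $9\mu/8$ whose profile lies below $y$.*

*Proof.* The function $q$ is concave on $[1,b]$, with $\max q<0.461$ and $q(b)>0.4098$. Hence $q(s)\le\frac98q(t)$ whenever $1\le s\le t\le b$.

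Let $u$ be the smallest minimizer of $V_{9\mu/8}$ on $[1,b]^N$, and put $z=u\wedge y$. The arithmetic–geometric mean inequality and $\partial_iP(z)\le\mu\varphi(y_i)$ give

$$
P(u)-P(z)\le\mu\sum_{u_i>y_i}q(y_i)\,\frac{u_i^3-y_i^3}{3}\le\frac{9\mu}{8}\sum_{u_i>y_i}\int_{y_i}^{u_i}\varphi(t)\,dt.
$$

So $z$ is also a minimizer, and $u\le y$. As in Lemmas 1 and 2, $u$ is a steady state and is the profile at its own level. ∎

The coupling at which the low state is lost is thus determined within a factor $9/8$ on every complex.

### 3.3 SIS Model

Take $F=-x$, $a=1-x$, $g(x)=x$, $D=\lambda$ and $D_\Delta=\gamma$. Then

$$
\varphi(y)=\frac y{1-y},\qquad\Phi(y)=-y-\ln(1-y).
$$

The Appendix verifies (U). Since $\min\varphi/y^2=4$, the constant $c_\varphi$ is the number $c_*$ in (2), and Theorem 2 proves (1). The same constant controls the entire branch.

**Theorem 3.** *For SIS dynamics on every complex and for every $\mu$, the bounds (5) and (6) hold with $c=c_*$.*

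*Proof.* Let $u=u(\mu)$, $y=y^+(c_*\mu)$ and $z=u\vee y$. Write $z_i=u_i+(1-u_i)\eta_i$ with $\eta\in[0,1)^N$. We must show that $\eta=0$.

The model keeps its form under this change of variables. For $v\in[0,1)^N$, let $u\oplus v$ have entries $u_i+(1-u_i)v_i$, and define

$$
\tilde P(v)=P(u\oplus v)-P(u)-\sum_i\partial_iP(u)(1-u_i)v_i.
$$

This is a nonnegative combination of edge and triangle monomials. Direct substitution gives

$$
\Phi\big(u_i+(1-u_i)v_i\big)-\Phi(u_i)-\varphi(u_i)(1-u_i)v_i=\Phi(v_i).
$$

Since $u$ is a steady state, it follows that

$$
V_\mu(u\oplus v)-V_\mu(u)=\mu\sum_i\Phi(v_i)-\tilde P(v).
\tag{8}
$$

If $\eta_i>0$, then $z_i=y_i$, and

$$
\begin{aligned}
\partial_i\tilde P(\eta)&=(1-u_i)\,[\partial_iP(z)-\mu\varphi(u_i)]\\
&\ge c_*\mu(1-u_i)\,[\varphi(z_i)-\varphi(u_i)]=c_*\mu\,\varphi(\eta_i).
\end{aligned}
$$

Thus $\eta$ is a subsolution for $\tilde P$ at $c_*\mu$. If $\eta\ne0$, Lemma 4 supplies a nonzero $v$ for which (8) is nonpositive. Then $u\oplus v$ is a minimizer larger than $u$, which is a contradiction. ∎

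One may prefer two constants that do not depend on the rates, as in [7]. Define

$$
\beta_G^*=\rho(A),\qquad\beta_H^*=4c_*\sup_{y\ne0}\frac{T(y)}{\sum_i\Phi(y_i)}.
$$

**Corollary 1.** *Let $\mu_{\rm red}$ be the extinction threshold of*

$$
\dot x=-\mu x+\lambda\beta_G^*\,x(1-x)+\gamma\beta_H^*\,x^2(1-x).
$$

*On every complex and for all $\lambda,\gamma$, the thresholds $\mu_{\rm red}$ and $\mu_c$ agree within a factor $1.65$. They agree within $c_*$ if $\lambda=0$. They are equal if $\gamma=0$, or if both degree sequences are constant.*

*Proof.* Put $b_1=\lambda\beta_G^*$ and $b_2=\gamma\beta_H^*$, so that

$$
\mu_{\rm red}=\max_{0\le x\le1}(1-x)(b_1+b_2x).
$$

Since $\Phi(y)\ge y^2/2$, with asymptotic equality at zero, we have $\sup E/\sum_i\Phi(y_i)=\rho(A)$. Theorem 2 then gives

$$
\max\{b_1,\,b_2/(4c_*)\}\le\mu_c\le c_*b_1+b_2/4.
$$

The left inequality yields

$$
\mu_{\rm red}\le\mu_c\max_x(1-x)(1+4c_*x)=\frac{(1+4c_*)^2}{16c_*}\,\mu_c<1.65\,\mu_c.
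$$

Taking $x=1/3$ gives $\mu_{\rm red}\ge\frac23b_1+\frac29b_2$. The right inequality therefore yields $\mu_c\le\frac32c_*\mu_{\rm red}<1.65\,\mu_{\rm red}$.

If $\lambda=0$, then $\mu_{\rm red}=c_*\mu_M$. If $\gamma=0$, Theorem 1 with $m=p=2$ gives $\mu_c=b_1$. With constant degrees, $\beta_G^*$ and $\beta_H^*$ equal those degrees and $y^+$ is uniform. ∎

## 4 Validation on Solvable Complexes

Throughout this section we use SIS dynamics with $\lambda=0$ and $\gamma=1$.

### 4.1 Structural Heterogeneity

Consider $n$ triangles that share one edge. By symmetry, the upper state has one value $y$ at the two hubs and another value $z$ elsewhere. The steady-state equations give

$$
z=\frac{y^2}{\mu+y^2},\qquad \mu(\mu+y^2)=ny^2(1-y).
$$

For $\mu<n$, a solution exists exactly when $27n^2\mu^2\le4(n-\mu)^3$. Hence $\mu_c\sim\sqrt{4n/27}\approx0.385\sqrt n$.

The earlier methods miss this scaling. Write $\tilde A_{ij}=\frac12\sum_lA_{ijl}$, and note that $\rho(\tilde A)\ge n/2$.

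- The reduction of [7] has $\beta_H=n(4n+5)/(7n+2)$. It predicts the threshold $\beta_H/4\ge n/7$.
- In Eq. (7) of [8], the second variable decouples. Its threshold is $\rho(\tilde A)^2/(4\bar k)\ge n/16$, where $\bar k\le n$ is a weighted mean of the triangular degrees.
- The criteria of [11] leave the whole range $1/4<\mu<n/2$ undecided.

In contrast, substituting the two-valued trial vector $y=0.8$, $z=1.8/\sqrt n$ into (1) already certifies $\mu_c\ge0.355\sqrt n$ for large $n$.

A different weighting of the degrees cannot repair the closure.

**Proposition 2.** *For infinitely many $N$, there are two complexes with the same pairs $(k_i,k_i^\Delta)$ whose thresholds differ by a factor of at least $(\sqrt N-1)/8$.*

*Proof.* Let $s=3^j$ and $d=(s-1)/2$. The first complex has $s$ components, each made of $d$ triangles that meet only at one hub. The second consists of the lines of $\mathbb F_3^j$, filled as triangles, together with $2sd/3$ separate triangles.

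Both have $s$ nodes of type $(2d,d)$ and $2sd$ nodes of type $(2,1)$, so $N=s^2$. In a nonzero steady state of the first complex, the largest non-hub value $z>0$ satisfies $\mu z\le z$. Thus $\mu_c\le1$. The second complex has a regular component with threshold $d/4$. ∎

Any prediction based on degrees is therefore wrong by a factor of order at least $N^{1/4}$ on one of the two complexes.

### 4.2 Network-Perturbation Test

Place $N>3w$ nodes on a circle, join those at distance at most $w$, and fill all triangles. Call this complex $\mathcal R_{N,w}$. Removing $w$ consecutive nodes gives a chain $\mathcal C_{N,w}$.

Call a threshold prediction $\Pi$ *stable* if, for each fixed $w\geq2$,

$$
\Pi(\mathcal C_{N,w})/\Pi(\mathcal R_{N,w})\to1\qquad(N\to\infty).
$$

Positive continuous functions of finitely many degree moments or motif densities are stable, including the prediction of [7]. So is $\mu_M$. Its value on the chain is at most its value on the ring, and the uniform trial vector $y_M\mathbf 1$ attains the latter asymptotically.

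**Theorem 4.** *If a stable prediction satisfies $c_1\le\mu_c/\Pi\le c_2$ on all complexes, then $c_2/c_1\ge c_*$.*

*Proof.* The ring has triangular degree $k=3\binom w2$, so its threshold is $k/4$. We show that

$$
\mu_c(\mathcal C_{N,w})\le\frac{k}{4c_*}+2w.
\tag{9}
$$

Suppose that the chain has a nonzero steady state at $\mu$. Extend the chain to all sites $i\ge1$, and hold $y_i=0$ for $i\le0$. Apply the iteration of Lemma 1, starting from $y_i=1$ for $i\ge1$.

The iterates decrease, are nondecreasing in $i$, and stay above the steady state of the chain. Their limit $y$ is thus a steady state of the half-line, and $y_i$ increases to some $y_\infty\in(0,1)$.

Put $\delta_i=y_i-y_{i-1}\ge0$. For a triangle $e$ and its translate $e-1$, expanding the product gives

$$
y_e-y_{e-1}\ge\sum_{i\in e}\delta_i\,y_{e\setminus\{i\}}-\sum_{\{i,j\}\subset e}\delta_i\delta_j.
$$

Sum this over all triangles on $\mathbb Z$. The left side telescopes to $ky_\infty^3/3$. Each pair lies in at most $2w$ triangles, and $\sum_i\delta_i=y_\infty$. Therefore

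$$
\frac k3y_\infty^3\ge\mu\sum_i\delta_i\varphi(y_i)-wy_\infty^2\ge\mu\Phi(y_\infty)-wy_\infty^2.
$$

Divide by $\Phi(y_\infty)$ and use $3\Phi(y)\ge4c_*y^3$ and $\Phi(y)\ge y^2/2$. This proves (9).

Letting $N\to\infty$, stability gives

$$
\frac{c_2}{c_1}\ge\frac{k/4}{k/(4c_*)+2w}.
$$

Since $w/k\to0$ as $w\to\infty$, the theorem follows. ∎

The ring attains the upper end of (1), and the chain approaches the lower end. Both ends are therefore sharp, and $\mu_M$ has the smallest worst-case window of any stable prediction.

## 5 Discussion

The accuracy of a scalar description need not depend on the node states being concentrated. With variational coefficients, the steady-state error of Eq. (4) is bounded by a constant determined by the node dynamics alone. For SIS spreading we have found the best such constant for the Maxwell point. Section 4.2 explains why a gap remains: a small cut can move the true tipping point across the whole window while leaving bulk statistics unchanged.

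The variational coefficients cost more to obtain than degree moments, and Proposition 2 shows that some further information is necessary. The guarantee uses only ground states. These minimize a continuous submodular function, a problem for which polynomial-time approximation methods exist [16]. Moreover, any trial vector in (1) gives a rigorous lower bound on resilience without solving the dynamics.

The results concern steady states of deterministic models with symmetric weights and product-form interactions. We make no claim about transients or stochastic extinction. The constants in Theorem 1 and Proposition 1 are not claimed to be optimal. A network-independent bound for the non-product Hill term of [7] remains open.

## Appendix. Verification of Condition (U)

Let $\varphi=(y/(1-y))^{1/h}$ and $t=1-y$, which decreases with $\tau$. Then

$$
L'=\frac{ht}{1+ht},\qquad\omega=\frac{h^2t(1-t)}{(1+ht)^3}>0.
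$$

Both $L'$ and $J$ decrease from $h/(1+h)$ to zero, and $y_f=1-1/(2h)$. The logarithmic derivative $\chi=d\ln\omega/d\tau$ satisfies

$$
\chi=h\,\frac{-1+2(1+h)t-ht^2}{(1+ht)^2},\qquad
\frac{d\chi}{dt}=h\,\frac{2+4h-(4h+2h^2)t}{(1+ht)^3}.
$$

In terms of $\chi$,

$$
R(\tau)=\int_0^\kappa\exp\Big(\int_\tau^{\tau+s}\chi\Big)\,ds.
$$

**SIS model ($h=1$).** Here $d\chi/dt>0$ for $t<1$. Thus $\chi$, and hence $R$, is strictly decreasing in $\tau$, which proves (U). The minimum in (2) occurs at $y_M\approx0.645$. Evaluating there gives $c_*<1.092$.

**Gene-regulatory model ($h=2$).** In terms of $x=\varphi(y)$,

$$
M=\frac{x^3}{1+x^2},\qquad\Phi=\arctan x-\frac{x}{1+x^2},\qquad M(y_f)=\frac{3\sqrt3}{4}.
$$

At $x=3.2$ we have $3\Phi\approx2.950>M\approx2.915$. At $x=3.3$ we have $3\Phi\approx2.997<M\approx3.022$. Hence $2.24<e^\kappa<2.33$.

Let $\tau_1$ correspond to $t=5/8$. For $\tau\ge\tau_1$, the function $\chi$ is strictly decreasing, and so is $R$.

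Now let $\tau\le\tau_1$. The values of $M$ at $t=2/5$ and $t=5/8$ have ratio $\frac85\sqrt{5/2}>2.5>e^\kappa$. The interval $[\tau,\tau+\kappa]$ therefore lies in the region $t\ge2/5$. There $\chi\ge2/3$, because $\chi$ is unimodal and equals $2/3$ at both $t=2/5$ and $t=1$. Consequently,

$$
R(\tau)\ge\tfrac32\big(e^{2\kappa/3}-1\big)>1,
$$

which proves (U).

Finally, $\min\varphi/y^2=16\sqrt3/9$, and $3\Phi/y^3<3.901$ at $x=3.26$. Thus $c_\varphi<1.267$.

## References

1. C. S. Holling, Resilience and stability of ecological systems, *Annu. Rev. Ecol. Syst.* **4**, 1 (1973).
2. J. Gao, B. Barzel and A.-L. Barabási, Universal resilience patterns in complex networks, *Nature* **530**, 307 (2016).
3. E. Laurence, N. Doyon, L. J. Dubé and P. Desrosiers, Spectral dimension reduction of complex dynamical networks, *Phys. Rev. X* **9**, 011042 (2019).
4. P. Kundu, H. Kori and N. Masuda, Accuracy of a one-dimensional reduction of dynamical systems on networks, *Phys. Rev. E* **105**, 024305 (2022).
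5. I. Iacopini, G. Petri, A. Barrat and V. Latora, Simplicial models of social contagion, *Nat. Commun.* **10**, 2485 (2019).
6. S. Ghosh, P. Khanra, P. Kundu, P. Ji, D. Ghosh and C. Hens, Dimension reduction in higher-order contagious phenomena, *Chaos* **33**, 053117 (2023).
7. A. Tiwari, C. Hens and P. Kundu, Resilience beyond pairwise networks, arXiv:2608.13950 (2026).
8. J.-J. Qin, J. M. Moore, X. Zhang and G. Yan, Low-dimensional phase diagram of higher-order networked systems, arXiv:2609.04692 (2026).
9. K. Bhaskaran, S. Jain and M. Li, Nonlinear model reduction of complex networks via spectral submanifolds, arXiv:2607.24121 (2026).
10. R.-J. Wu, Y.-X. Kong, Z. Di, J. Bascompte and G.-Y. Shi, Rigorous criteria for the collapse of nonlinear cooperative networks, *Phys. Rev. Lett.* **130**, 097401 (2023). See also G.-Y. Shi, R.-J. Wu, Y.-X. Kong and K. Sneppen, arXiv:2002.10380.
11. P. Cisneros-Velarde and F. Bullo, Multi-group SIS epidemics with simplicial and higher-order interactions, arXiv:2005.11404 (2020).
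12. Y. Il'yasov, On a generalized Collatz–Wielandt formula and finding saddle-node bifurcations, arXiv:2003.12556 (2020).
13. N. Tatti, Density-friendly graph decomposition, arXiv:1904.03467 (2019), extending work with A. Gionis (2015).
14. A. Yedla, Y.-Y. Jian, P. S. Nguyen and H. D. Pfister, A simple proof of Maxwell saturation for coupled scalar recursions, arXiv:1309.7910 (2013).
15. D. M. Topkis, Minimizing a submodular function on a lattice, *Oper. Res.* **26**, 305 (1978).
16. F. Bach, Submodular functions: from discrete to continuous domains, *Math. Program.* **175**, 419 (2019).
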